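# A SHORT PROOF OF THE NONLINEAR RATES FOR INVERSE PROBLEMS WITH ERROR IN THE OPERATOR

Claude

*Autonomous unpublished manuscript*

We give short proofs of the risk bounds of Hoffmann and Reiss for wavelet Galerkin estimation with a noisy operator. Splitting one column off the noise matrix reduces the estimation error to conditionally Gaussian terms, and one scalar inequality handles all thresholding. The published statements need corrections, which we justify by counterexamples.

## 1. Introduction.

*The model.* A function $f\in L^2(\mathcal D)$, $\mathcal D\subset\mathbb R^d$, is to be estimated from

$$g_\varepsilon=Kf+\varepsilon\dot W,\qquad K_\delta=K+\delta\dot B.$$

Here $K$ is an unknown operator that smooths by $t>0$ derivatives, and $\dot W,\dot B$ are independent Gaussian white noises. Put $\eta=\max\{\delta,\varepsilon\}$. Hoffmann and Reiss [11] bound the risk $\mathcal R(\hat f,f)=\mathbb E\|\hat f-f\|_{L^2}^2$ of two estimators over Besov balls. Their Theorem 5.1 concerns inversion followed by thresholding, and their Theorem 5.5 concerns the reverse order.

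*Main results.* We prove both upper bounds, using no result of [11]. The only probabilistic tool beyond elementary inequalities is the norm bound for a Gaussian matrix.

For the first estimator we separate the action of $\dot B$ on the Galerkin solution from the rest of $\dot B$. The resulting exact identity (5.4) replaces the series expansion and remainder estimates of [11], Lemma 7.2. For the second estimator we work on the event that no noise entry exceeds half its threshold. The argument is then deterministic, and Propositions 7.3–7.5 of [11] are not needed. Neither proof uses Besov stability of the Galerkin projection.

The two theorems cannot be proved exactly as printed, because they fail in three respects.

1. Theorem 5.1 inverts at the level $2^J\sim\eta^{-1/t}$. We prove its conclusion, on all its Besov classes, when $\delta\lesssim\varepsilon^{1+d/(2t)}$. If $\delta/\varepsilon^{1+d/(2t)}\to\infty$, for instance if $\delta=\varepsilon$, the estimator is inconsistent. With a lower level we obtain the printed rates for all $\delta,\varepsilon$ under a condition that includes all $s\ge d/p$. Some condition is unavoidable: on certain rougher classes *no* estimator attains the printed rate.
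2. Both theorems need $K$ to map $L^2$ *onto* $H^t$. The proofs in [11] use an equivalent property, but it does not follow from the assumptions stated there.
3. Theorem 5.5 omits a bias term in part of its range. We prove it with this term retained, which gives the printed bound whenever that bound is true.

*Organization of the paper.* Earlier work is reviewed in Section 2. Sections 3 and 4 contain the estimators and the results. The complete proofs occupy Section 5 and Appendix A.1. The rest of the Appendix gives the counterexamples, on which the proofs do not depend.

## 2. Related approaches.

*Noisy operators.* Linear projection estimators for this model go back to Efromovich and Koltchinskii [10]. Trabs [14] proves concentration for them under a restriction on the level like (4.1) below. Delattre, Hoffmann, Picard and Vareschi [7] and Vareschi [15] treat operators that are block diagonal in a known basis.

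*Galerkin inversion and thresholding.* Cohen, Hoffmann and Reiss [5] study known operators, and Lemma 5.1 is the standard stability estimate of that theory. Antoniadis and Bigot [1] explicitly assume that $K$ is an isomorphism onto $H^t$. Lemmas 5.2 and 5.3 are versions of classical estimates of Donoho and Johnstone [9] and Delyon and Juditsky [8]. Analysing a thresholded matrix on an event of uniformly small noise is familiar from Bickel and Levina [3].

*Gaussian conditioning.* Splitting a Gaussian matrix along a given vector is a known device in message passing (Bayati and Montanari [2]), akin to leave-one-out analysis (Chen, Chi, Fan and Ma [4]). We know of no earlier use of it for the estimators of [11]. The counterexamples use a standard formula for the columns of an inverse matrix, as in [13], and Ingster's second moment method [12].

## 3. The two estimators.

3.1. *The setting.* Let $(\psi_\lambda)$ be an orthonormal wavelet basis with $\sim2^{jd}$ elements on level $|\lambda|=j\ge0$. Write $h_\lambda=\langle h,\psi_\lambda\rangle$, and $\|\cdot\|$ for the $L^2$-norm and its operator norm. Let $P_j$ be the orthogonal projection onto $V_j=\operatorname{span}\{\psi_\lambda:|\lambda|\le j\}$, and let $K_j=P_jK|_{V_j}$. We identify $V_J$ with $\mathbb R^N$, $N\sim2^{Jd}$. The estimators use only

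$$P_Jg_\varepsilon=P_JKf+\varepsilon W,\qquad K_{\delta,J}=K_J+\delta B,$$

where all entries of $W$ and $B$ are independent standard normal. We assume $\delta,\varepsilon\le1/2$. Constants in $\lesssim$ and $\sim$ do not depend on $\delta,\varepsilon,J,f$ or $K$.

With $D\psi_\lambda=2^{|\lambda|t}\psi_\lambda$ and $s'=s+d/2-d/p$, we use the usual wavelet norms

$$\|h\|_{H^t}=\|Dh\|,\qquad \|h\|_{B^s_{p,p}}=\|(2^{|\lambda|s'}h_\lambda)_\lambda\|_{\ell^p}.$$

The target lies in $V^s_p(M)=\{f:\|f\|_{B^s_{p,p}}\le M\}$, where $s>0$, $1\le p<\infty$ and $s'\ge0$. Put $\sigma=\min\{s,s'\}$. The inclusion $\ell^p\subset\ell^2$ for $p\le2$, and Hölder's inequality on each level for $p>2$, give

$$\|f\|\lesssim M,\qquad \|f-P_Jf\|\lesssim M2^{-J\sigma}.\tag{3.1}$$

The pair $(s,p)$ is *dense* if $1/p<1/2+s/(2t+d)$, and *sparse* otherwise. The two rate exponents are

$$r=\frac{s}{s+t+d/2},\qquad \tilde r=\frac{s'}{s'+t}.$$

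Rearranging shows that $(s,p)$ is dense exactly when $r<\tilde r$.

**Assumption 3.1.** $K$ is self-adjoint, $\|DK\|\le L$, $\|(DK)^{-1}\|\le L$, and $\|K_j^{-1}\|\le Q2^{jt}$ for all $j$.

Only the bound on $(DK)^{-1}$ is not among the stated hypotheses of [11]. There one uses $\sup_j\|K_j^{-1}\|_{H^t\to L^2}<\infty$ instead (Appendix A.6 of [11]). The two are equivalent. One direction is Lemma 5.1. For the other, $K$ is injective by the ellipticity assumed in [11], and for $g\in H^t$ any weak limit of $K_j^{-1}P_jg$ solves $Kh=g$. We write $L_1=L(1+QL)$ and $H_T(y)=y\mathbf 1_{\{|y|\ge T\}}$.

3.2. *Nonlinear Estimation* I. Let $\hat f=K_{\delta,J}^{-1}P_Jg_\varepsilon$ if $\|K_{\delta,J}^{-1}\|\le\tau2^{Jt}$, and $\hat f=0$ otherwise. Set

$$\hat f^I=\sum_{|\lambda|\le J}H_{T_\lambda}(\hat f_\lambda)\psi_\lambda,\qquad T_\lambda=\kappa\eta2^{|\lambda|t}\sqrt{(|\lambda|-j_0)_+}.$$

The level $J$ is called $j_1$ in [11].

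3.3. *Nonlinear Estimation* II. Let $\mathcal T(x)=\kappa x\sqrt{|\log x|}$. Obtain $\hat g$ by applying $H_{\mathcal T(\varepsilon)}$ to each entry of $P_Jg_\varepsilon$, and $\hat K$ by applying $H_{\mathcal T(\delta)}$ to each entry of $K_{\delta,J}$. Set $\hat f^{II}=\hat K^{-1}\hat g$ if $\|\hat K^{-1}\|_{H^t\to L^2}\le\tau$, and $\hat f^{II}=0$ otherwise.

## 4. Results.

4.1. *Rates for Nonlinear Estimation* I. The rate asserted in [11], Theorem 5.1, is $\varphi^2$, where $\varphi=\eta^r$ in the dense case and $\varphi=(\eta\sqrt{|\log\eta|})^{\tilde r}$ in the sparse case.

**Theorem 4.1.** *Grant Assumption 3.1. Take $\tau>Q$, $2^{j_0}\sim\eta^{-1/(s+t+d/2)}$ and $\kappa$ large enough. If*

$$2^J\lesssim\eta^{-1/t},\qquad 3Q\delta2^{Jt}\sqrt N\le1-Q/\tau,\tag{4.1}$$

*then $\mathcal R(\hat f^I,f)\lesssim\varphi^2+2^{-2J\sigma}$ uniformly over $f\in V^s_p(M)$.*

**Corollary 4.2.** *Choose $2^J\sim\min\{\eta^{-1/t},\delta^{-1/(t+d/2)}\}$ subject to (4.1). Then $\mathcal R(\hat f^I,f)\lesssim\varphi^2$ in each of the following cases:*

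(a) *$\delta\lesssim\varepsilon^{1+d/(2t)}$, in which case $2^J\sim\eta^{-1/t}$ as in [11];*

(b) *$\sigma\ge(t+d/2)\min\{r,\tilde r\}$, which holds in particular if $s\ge d/p$ or $p\ge2$.*

Both conditions are sharp for this estimator. By Appendix A.2, the level of [11] fails outside (a). Suppose next that $\delta=\varepsilon$ and (b) fails. Then no level with $2^J\lesssim\eta^{-1/t}$ gives the rate. Indeed, along a subsequence either Appendix A.2 applies, or $2^J\lesssim\delta^{-1/(t+d/2)}$ and the worst-case bias $2^{-J\sigma}$ is of larger order than $\varphi$.

Appendix A.5 shows that for some $(s,p)$ outside (b) the minimax risk itself is of larger order than $\varphi^2$. We do not determine the minimax rate outside (a) and (b).

4.2. *Rates for Nonlinear Estimation* II. The next hypothesis combines Assumptions 5.3 and 5.4 of [11]. Bars denote quantities computed from $(\bar s,\bar p)$, where $\bar s\ge0$ and $\bar p>0$.

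**Assumption 4.3.** $\|K\|_{B^s_{p,p}\to B^{s+t}_{p,p}}\lesssim1$, and $\|K\psi_\mu\|_{B^{\bar s+t}_{\bar p,\bar p}}\lesssim2^{|\mu|\bar s'}$ for all $\mu$.

**Theorem 4.4.** *Grant Assumptions 3.1 and 4.3. Let $(s,p)$ and $(\bar s,\bar p)$ be dense, with*

$$\bar s'(1-\bar r)\le s-d/2,\quad\text{strictly if }p>1.\tag{4.2}$$

*Take $\tau\ge2L_1$ and $\kappa^2\ge32(1+d/t)$. If $2^J\lesssim\varepsilon^{-1/t}$ and $4L_12^{Jt}N\mathcal T(\delta)\le1$, then uniformly over $f\in V^s_p(M)$*

$$\mathcal R(\hat f^{II},f)\lesssim\mathcal T(\varepsilon)^{2r}+\mathcal T(\delta)^{2\bar r}+\|f-P_Jf\|^2.\tag{4.3}$$

Condition (4.2) is (5.5) of [11], rearranged. Since $\hat f^{II}\in V_J$, the last term in (4.3) is also a lower bound for the risk. Hence the bound printed in [11], which consists of the first two terms, holds exactly when they dominate the third.

**Corollary 4.5.** *In Theorem 4.4 choose $2^J\sim\min\{\varepsilon^{-1/t},\mathcal T(\delta)^{-1/(t+d)}\}$. Let also $\|f\|_{H^\alpha}\le M$, where, as in (5.4) of [11],*

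$$\alpha\ge r(t+d)\min\{\log\varepsilon/\log\delta,\,1\}\quad\text{if }\delta>\varepsilon^{1+d/t}.$$

*If $\delta\le\varepsilon$ or $\bar s\le s$, then $\mathcal R(\hat f^{II},f)\lesssim\mathcal T(\varepsilon)^{2r}+\mathcal T(\delta)^{2\bar r}$. Otherwise this holds with $\mathcal T(\delta)^{2\alpha/(t+d)}$ added.*

Appendix A.4 shows that the added term cannot always be dropped.

## 5. Proofs.

5.1. *Three deterministic estimates.* The following lemmas are proved in Appendix A.1. Let $f_J=K_J^{-1}P_JKf$ be the Galerkin solution.

**Lemma 5.1.** *Under Assumption 3.1, $\|f_J-P_Jf\|\le QL\|f-P_Jf\|$, and $\|K_J^{-1}v\|\le L_1\|Dv\|$ for $v\in V_J$.*

**Lemma 5.2.** *For $y,\theta\in\mathbb R$ and $T\ge0$,*

$$|H_T(y)-\theta|\le2\min\{|\theta|,T\}+2(|y-\theta|-T/2)_+.$$

**Lemma 5.3.** *Let $s,p,x>0$, $s'\ge0$ and $\|h\|_{B^s_{p,p}}\le m$.*

(a) *If $(s,p)$ is dense and $j_0\in\mathbb R$ satisfies $2^{j_0}\sim(m/x)^{1/(s+t+d/2)}$, then*

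$$\sum_\lambda\min\big\{h_\lambda^2,\ x^22^{2|\lambda|t}(1+(|\lambda|-j_0)_+)\big\}\lesssim m^{2-2r}x^{2r}.$$

(b) *If $(s,p)$ is sparse, then $\sum_\lambda\min\{h_\lambda^2,x^22^{2|\lambda|t}\}\le m^{2-2\tilde r}x^{2\tilde r}$.*

5.2. *Proof of Theorem* 4.1. An $N\times N$ standard Gaussian matrix satisfies $\mathbb P(\|B\|>2\sqrt N+x)\le e^{-x^2/2}$ for $x>0$ ([6], Theorem II.13). Since $W$ has the law of a column of $B$, the event

$$\Omega=\{\|B\|\le3\sqrt N,\ \|W\|\le3\sqrt N\}$$

satisfies $\mathbb P(\Omega^c)\le2e^{-N/2}$.

*Inversion.* If a matrix $F$ has $\|F\|\le3\sqrt N$, then $\|\delta K_J^{-1}F\|\le1-Q/\tau$ by (4.1). Factoring out $K_J$ gives

$$\|(K_J+\delta F)^{-1}v\|\le(\tau/Q)\|K_J^{-1}v\|,\qquad v\in V_J.\tag{5.1}$$

So on $\Omega$ we have $\|K_{\delta,J}^{-1}\|\le\tau2^{Jt}$, and

$$(K_J+\delta B)\hat f=K_Jf_J+\varepsilon W.\tag{5.2}$$

Thus $\hat f=f_J+K_{\delta,J}^{-1}(\varepsilon W-\delta Bf_J)$. We have $\|f_J\|\lesssim1$ by Lemma 5.1 and $\delta2^{Jt}\sqrt N\lesssim1$ by (4.1). Therefore

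$$\delta\|\hat f\|\lesssim\eta\qquad\text{on }\Omega.\tag{5.3}$$

*Splitting off one column.* Fix a nonrandom unit vector $u\in V_J$ of which $f_J$ is a multiple. Put

$$\xi=Bu,\qquad B'=B(I-uu^\top),\qquad A=K_J+\delta B'.$$

Then $W$, $\xi$ and $B'$ are independent, $\xi$ is standard normal, and $\|B'\|\le\|B\|$. Since $B=B'+\xi u^\top$ and $Af_J=K_Jf_J$, equation (5.2) becomes

$$A(\hat f-f_J)=\varepsilon W-\delta\langle\hat f,u\rangle\,\xi.\tag{5.4}$$

If $\|B'\|\le3\sqrt N$, then (5.1) with $F=B'^\top$ and Lemma 5.1 give $\|(A^\top)^{-1}\psi_\lambda\|\lesssim2^{|\lambda|t}$. In that case let $v_\lambda$ be the unit vector in the direction of $(A^\top)^{-1}\psi_\lambda$, and otherwise let $v_\lambda=\psi_\lambda$. As $v_\lambda$ depends only on $B'$, the variable

$$Z_\lambda=\big(\langle W,v_\lambda\rangle^2+\langle\xi,v_\lambda\rangle^2\big)^{1/2}$$

satisfies $Z_\lambda^2\sim\chi^2_2$. Pair (5.4) with $(A^\top)^{-1}\psi_\lambda$ and use (5.3). This yields, with $C$ independent of $\kappa$,

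$$|\langle\hat f-f_J,\psi_\lambda\rangle|\le C\eta2^{|\lambda|t}Z_\lambda\qquad\text{on }\Omega,\ |\lambda|\le J.\tag{5.5}$$

*Thresholding.* By Lemma 5.2 and (5.5), on $\Omega$ and for $|\lambda|\le J$,

$$|\hat f^I_\lambda-f_\lambda|\le2\min\{|f_\lambda|,T_\lambda\}+2|\langle f_J-f,\psi_\lambda\rangle|+2\big(C\eta2^{|\lambda|t}Z_\lambda-T_\lambda/2\big)_+.$$

For $a\ge0$ we have $\mathbb E(Z_\lambda-a)_+^2\le\mathbb E(Z_\lambda^2-a^2)_+=2e^{-a^2/2}$. Squaring, summing and using Lemma 5.1, we get

$$\mathbb E\big[\|\hat f^I-f\|^2\mathbf 1_\Omega\big]\lesssim\|f-P_Jf\|^2+\sum_{|\lambda|\le J}\min\{f_\lambda^2,T_\lambda^2\}+\eta^2\sum_{j\ge0}2^{j(2t+d)}e^{-\kappa^2(j-j_0)_+/(8C^2)}.$$

The first term is $\lesssim2^{-2J\sigma}$ by (3.1). The second is $\lesssim\varphi^2$ by Lemma 5.3, applied with $x=\eta$ in the dense case and with $x=\eta\sqrt{|\log\eta|}$ in the sparse case, where we use $J\lesssim|\log\eta|$. For $\kappa^2>8C^2(2t+d)\log2$, the third is $\lesssim\eta^22^{j_0(2t+d)}\sim\eta^{2r}\lesssim\varphi^2$.

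*The complement of $\Omega$.* We always have $\|\hat f^I\|\le\|\hat f\|\le\tau2^{Jt}(\|Kf\|+\varepsilon\|W\|)$. By the Cauchy–Schwarz inequality, $\Omega^c$ contributes $\lesssim2^{2Jt}Ne^{-N/4}\lesssim2^{-2J\sigma}$. ∎

5.3. *Proof of Theorem* 4.4. Put $g=Kf$ and $\Delta=\hat K-K_J$. Now let $\Omega$ be the event that all entries of $\varepsilon W$ and $\delta B$ are at most $\mathcal T(\varepsilon)/2$ and $\mathcal T(\delta)/2$ in modulus, respectively. On $\Omega$, Lemma 5.2 gives, for $|\lambda|,|\mu|\le J$,

$$|\hat g_\lambda-g_\lambda|\le2\min\{|g_\lambda|,\mathcal T(\varepsilon)\},\qquad|(\Delta\psi_\mu)_\lambda|\le2\min\{|(K\psi_\mu)_\lambda|,\mathcal T(\delta)\}.\tag{5.6}$$

*On $\Omega$.* We have $\|D\Delta\|\le2^{Jt}N\cdot2\mathcal T(\delta)\le1/(2L_1)$. By Lemma 5.1, $\|K_J^{-1}\Delta\|\le1/2$, so $\|\hat K^{-1}\|_{H^t\to L^2}\le2L_1\le\tau$. Hence $\hat K\hat f^{II}=\hat g$, that is,

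$$\hat K(\hat f^{II}-P_Jf)=P_JK(f-P_Jf)+(\hat g-P_Jg)-\Delta P_Jf.$$

Consequently,

$$\|\hat f^{II}-f\|\lesssim\|f-P_Jf\|+\|D(\hat g-P_Jg)\|+\|D\Delta P_Jf\|.$$

By (5.6) and Lemma 5.3(a) with $h=Dg$, the second term is $\lesssim\mathcal T(\varepsilon)^r$. The third term is bounded, which suffices if $\bar s=0$. If $\bar s>0$, the same lemma with $h=DK\psi_\mu$ gives

$$\|D\Delta\psi_\mu\|\lesssim2^{|\mu|\bar s'(1-\bar r)}\mathcal T(\delta)^{\bar r}.$$

By Hölder's inequality, $\sum_{|\mu|=j}|f_\mu|\lesssim2^{j(d/2-s)}a_j$ with $\|(a_j)\|_{\ell^p}\le M$. Therefore (4.2) gives

$$\|D\Delta P_Jf\|\lesssim\mathcal T(\delta)^{\bar r}\sum_{j\ge0}2^{j(\bar s'(1-\bar r)-s+d/2)}a_j\lesssim\mathcal T(\delta)^{\bar r}.$$

*The complement of $\Omega$.* A union bound gives $\mathbb P(\Omega^c)\le2N^2(\varepsilon^{\kappa^2/8}+\delta^{\kappa^2/8})$. We always have $\|\hat f^{II}\|\le\tau\|D\hat g\|\lesssim1+\|W\|$, because $\varepsilon2^{Jt}\lesssim1$. Moreover $N\lesssim\varepsilon^{-d/t}$ and $N\lesssim\delta^{-d/t}$. By the Cauchy–Schwarz inequality, $\Omega^c$ contributes

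$$\lesssim N^2(\varepsilon^{\kappa^2/16}+\delta^{\kappa^2/16})\lesssim\varepsilon^2+\delta^2.\qquad∎$$

5.4. *Proof of the corollaries.* Whether $\sigma=s$ or $\sigma=s'$, we have

$$\sigma/(\sigma+t)\ge\min\{r,\tilde r\}.\tag{5.7}$$

In Corollary 4.2 this gives $2^{-J\sigma}\lesssim\varphi+\delta^{\sigma/(t+d/2)}$. The last term is $\lesssim\eta^{\sigma/t}\lesssim\varphi$ in case (a), and $\lesssim\varphi$ in case (b). If $p\ge2$, then $\sigma=s$ and (b) is clear. If $p<2$ and $s\ge d/p$, then $\sigma\ge d/2$ and (b) follows from (5.7).

In Corollary 4.5, first let $\delta\le\varepsilon^{1+d/t}$. Then $2^{-J}\lesssim\varepsilon^{1/t}|\log\varepsilon|$, so $2^{-J\sigma}\lesssim\varepsilon^r$ because $\sigma/t>r$. Otherwise $2^{-J}\sim\mathcal T(\delta)^{1/(t+d)}$, and

$$\|f-P_Jf\|\lesssim\mathcal T(\delta)^{\alpha/(t+d)}\lesssim\mathcal T(\delta)^{r\min\{\log\varepsilon/\log\delta,\,1\}}.$$

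If $\delta\le\varepsilon$, this is $\lesssim\mathcal T(\varepsilon)^r$, since $|\log\delta|\sim|\log\varepsilon|$. If $\delta>\varepsilon$ and $\bar s\le s$, it is $\lesssim\mathcal T(\delta)^{\bar r}$. ∎

## APPENDIX

**A.1. Proofs of the lemmas.**

*Lemma* 5.1. The operator $\Pi=K_J^{-1}P_JK$ is the identity on $V_J$, so $\Pi-P_J=K_J^{-1}P_JK(I-P_J)$. By self-adjointness, $\|K(I-P_J)\|=\|(I-P_J)K\|\le L2^{-Jt}$. This gives the first claim and $\|\Pi\|\le1+QL$. The second claim follows from $K_J^{-1}v=\Pi(DK)^{-1}Dv$. ∎

*Lemma* 5.2. Put $z=(|y-\theta|-T/2)_+$. If $|y|\ge T$, then $T/2\le\min\{|\theta|,T\}+z$, and the error is $|y-\theta|\le T/2+z$. If $|y|<T$, the error is $|\theta|\le3T/2+z$, hence at most $\frac32\min\{|\theta|,T\}+z$. ∎

*Lemma* 5.3. We use $\min\{a^2,b^2\}\le|a|^q|b|^{2-q}$ for $0<q\le2$.

For (b) take $q=2-2\tilde r$. Then $t(2-q)=s'q$, and sparsity means $q\ge p$. The sum is therefore at most $x^{2-q}\sum_\lambda|2^{|\lambda|s'}h_\lambda|^q\le x^{2-q}m^q$.

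For (a) take $q=\min\{p,2\}$. Then $\sum_{|\lambda|=j}|h_\lambda|^q\lesssim m^q2^{-j(qs+qd/2-d)}$, by Hölder's inequality if $p>2$. Since $(s,p)$ is dense, $\gamma=q(s+t+d/2)-(2t+d)>0$. Put $R=x^22^{j_0(2t+d)}\sim m^{2-2r}x^{2r}$. A level $j\le j_0$ contributes $\lesssim R2^{(j-j_0)(2t+d)}$. A level $j>j_0$ contributes

$$\lesssim(1+j-j_0)\,x^{2-q}m^q2^{-j\gamma}\sim R\,(1+j-j_0)2^{-\gamma(j-j_0)}.$$

Summing over $j$ gives the claim. ∎

**A.2. The restriction on the level.** *Let $K=D^{-1}$ and fix $\tau$. If $\delta2^{Jt}$ is bounded and $\delta2^{J(t+d/2)}\to\infty$, then $\hat f^I=0$ with probability bounded away from zero.* This applies to $2^J\sim\eta^{-1/t}$ whenever $\delta/\varepsilon^{1+d/(2t)}\to\infty$.

Put $a=\delta2^{Jt}$ and $Y=2^{Jt}K_J+aB$. The estimator vanishes if $\|Y^{-1}\|>\tau$. For $|\mu|=J$, choose a unit vector $\nu$ orthogonal to all rows of $Y$ except row $\mu$, as a function of those rows. Then $Y\nu=(\nu_\mu+a\zeta)\psi_\mu$, with $\zeta$ standard normal and independent of $\nu$. Hence

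$$\|Y^{-1}\psi_\mu\|=|\nu_\mu+a\zeta|^{-1}.\tag{A.1}$$

If $a\sim1$, as happens for $\delta=\varepsilon$ at the level of [11], this already proves the claim.

In general it suffices to show that $|\nu_\mu|\le1/(2\tau)$ with probability bounded below. Let $Y_-$ be $Y$ without row and column $\mu$, and let $aw$ be column $\mu$ without its diagonal entry. Then $\nu$ is proportional to $(-aY_-^{-1}w,1)$, so $|\nu_\mu|\le(a\|Y_-^{-1}w\|)^{-1}$.

By (A.1) for $Y_-$, each of the $\gtrsim N$ columns of $Y_-^{-1}$ on level $J$ has norm at least $1/(1+2a)$ with probability at least $3/4$. By Markov's inequality, $\|Y_-^{-1}\|_{\rm HS}^2\gtrsim N$ with probability at least $1/2$. Given $Y_-$, the Paley–Zygmund inequality yields $\|Y_-^{-1}w\|^2\ge\frac12\|Y_-^{-1}\|_{\rm HS}^2$ with probability at least $1/12$. Since $a^2N\to\infty$, the claim follows.

**A.3. Surjectivity does not follow from ellipticity.** From now on $t=d=1$. Fix one basis function $e_l$ on each level $l$. Let $\Gamma$ be tridiagonal on $e_0,e_1,\dots$, with diagonal entries $41$ and off-diagonal entries $-20$, and let it be the identity on the other basis functions. Put $K=D^{-1/2}\Gamma D^{-1/2}$.

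Since $I\le\Gamma\le81I$, we have $\langle Kh,h\rangle\sim\|h\|^2_{H^{-1/2}}$. The matrix $DK$ has bounded entries, at most three in each row and column, and they link equal or adjacent levels. So $K$ satisfies Assumptions 3.1, 5.3 and 5.4 of [11].

Let $\Gamma_\ell$ be the tridiagonal section of size $\ell+1$, and let $b=4/5$. Substitution verifies that

$$(\Gamma_\ell^{-1})_{l0}=\frac{b^l-b^{2\ell+2-l}}{25(1-b^{2\ell+4})}\sim b^l,\qquad0\le l\le\ell.\tag{A.2}$$

Hence $\|K_J^{-1}e_0\|\gtrsim G^J$, where $G=b\sqrt2>1$.

Take $2^J\sim1/\varepsilon$, and let $\delta$ tend to zero sufficiently fast relative to $\varepsilon$. The cut-off then makes $\hat f^{II}=0$ with probability tending to one. The coefficient $\langle\hat f^I,e_0\rangle$ is not thresholded and has variance $\gtrsim\varepsilon^2G^{2J}$. For large $s$ this is of larger order than $\varepsilon^{2r}$.

**A.4. The bias of Nonlinear Estimation II.** Take $K=D^{-1}$, $s=\alpha=3/2$, $p=2$, $\bar s=6$, $\bar p=1/2$ and $\varepsilon=\delta^2$. All hypotheses of [11], Theorem 5.5, hold, and the bound asserted there is of order $\mathcal T(\delta)^{8/5}$. But $2^J\sim\mathcal T(\delta)^{-1/2}$. For $f=M2^{-3(J+1)/2}e_{J+1}$ the risk is at least $\|f\|^2\sim\mathcal T(\delta)^{3/2}$.

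**A.5. A class on which no estimator attains $\varphi^2$.** Let $s=1/8$, $p=24/13$ and $\delta=\varepsilon=\eta=2^{-13n}$. This pair is sparse, $s'=1/12$, and $\varphi^2\sim n^{1/13}2^{-2n}$. Put $\ell=\lfloor n/7\rfloor$. *For suitable constants $L,Q,M$, the minimax risk over $V^s_p(M)$ and uniformly elliptic $K$ satisfying Assumption 3.1 is $\gtrsim2^{-2n}G^{2\ell}$.*

*The prior.* Put $k=10n$, $i=11n$ and $m=2^{4n}$. For $l=k$ and for $i\le l\le i+\ell+1$, split the basis functions of level $l$ other than $e_l$ into $m$ blocks of size $\sim2^l/m$. Let $\chi_l$ be the sum of one uniformly chosen function from each block, with random signs, all choices being independent.

Define $Ue_l=\sqrt{20/m}\,(\chi_l-\chi_{l+1})$ for $i\le l\le i+\ell$, and $U=0$ on all other basis functions. Then $U^2=0$, and $I+U^*U$ equals $\Gamma_\ell$ on $e_i,\dots,e_{i+\ell}$. In particular $K_0=D^{-1/2}(I+U^*U)D^{-1/2}$ is nonrandom. For $\omega=\pm1$ and a small constant $c>0$, set

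$$K=D^{-1/2}(I+U)^*(I+U)D^{-1/2}+\omega c\eta\,(e_i\chi_k^\top+\chi_ke_i^\top),$$

$$f=\eta2^k\chi_k-\omega c2^{-12n}K_0^{-1}e_i.$$

*The constraints.* The operator $U$ is bounded, shifts levels by at most one, and satisfies $(I+U)^{-1}=I-U$. So the first term of $K$ is uniformly elliptic and satisfies Assumption 3.1. Since $\eta2^i\sqrt m=1$, the second term preserves both properties for small $c$.

By (A.2), $-\omega\langle f,e_{i+l}\rangle\sim2^{-n}G^l$ for $0\le l\le\ell$. This part of $f$ has bounded Besov norm, because $2^{1/12}G<2^{7/12}$ and $\ell\le n/7$. The part $\eta2^k\chi_k$ has Besov norm $1$.

*The two mixtures are indistinguishable.* As $2^{-i}/\sqrt m=\eta$, we can write

$$K-K_0=\eta\sum_l(\chi_lz_l^\top+z_l\chi_l^\top),\qquad Kf=\eta\sum_la_l\chi_l.$$

Here the vectors $z_l\in\operatorname{span}\{e_j\}$ and the numbers $a_l$ are bounded and, given $\omega$, nonrandom. In $Kf$ the two multiples of $e_i$ cancel, because $\eta^22^km=2^{-12n}$.

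Let $\mathbb P_\omega$ be the law of the data averaged over the $\chi_l$, and let $\mathbb P_0$ be the law of $(\eta\dot W,K_0+\eta\dot B)$. Put $c_l=a_l^2+2\|z_l\|^2\lesssim1$, and let $\chi_l'$ be independent copies of the $\chi_l$. The Gaussian shift formula gives

$$\mathbb E_0\Big(\frac{d\mathbb P_\omega}{d\mathbb P_0}\Big)^2=\prod_l\mathbb E\,e^{c_l\langle\chi_l,\chi_l'\rangle}\le\prod_l(1+Cm2^{-l})^m\le\exp(2Cm^22^{-k})\longrightarrow1.$$

Hence the total variation distance between $\mathbb P_1$ and $\mathbb P_{-1}$ tends to zero. The corresponding values of $\langle f,e_{i+\ell}\rangle$ differ by $\gtrsim2^{-n}G^\ell$, which proves the bound.

## REFERENCES

[1] Antoniadis, A. and Bigot, J. (2006). Poisson inverse problems. *Ann. Statist.* **34** 2132–2158.

[2] Bayati, M. and Montanari, A. (2011). The dynamics of message passing on dense graphs, with applications to compressed sensing. *IEEE Trans. Inform. Theory* **57** 764–785.

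[3] Bickel, P. J. and Levina, E. (2008). Covariance regularization by thresholding. *Ann. Statist.* **36** 2577–2604.

[4] Chen, Y., Chi, Y., Fan, J. and Ma, C. (2021). Spectral methods for data science: A statistical perspective. arXiv:2012.08496.

[5] Cohen, A., Hoffmann, M. and Reiss, M. (2004). Adaptive wavelet Galerkin methods for linear inverse problems. *SIAM J. Numer. Anal.* **42** 1479–1501.

[6] Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* **1** 317–366. North-Holland, Amsterdam.

[7] Delattre, S., Hoffmann, M., Picard, D. and Vareschi, T. (2012). Blockwise SVD with error in the operator and application to blind deconvolution. arXiv:1204.2964.

[8] Delyon, B. and Juditsky, A. (1996). On minimax wavelet estimators. *Appl. Comput. Harmon. Anal.* **3** 215–228.

[9] Donoho, D. L. and Johnstone, I. M. (1994). Ideal spatial adaptation by wavelet shrinkage. *Biometrika* **81** 425–455.

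[10] Efromovich, S. and Koltchinskii, V. (2001). On inverse problems with unknown operators. *IEEE Trans. Inform. Theory* **47** 2876–2894.

[11] Hoffmann, M. and Reiss, M. (2008). Nonlinear estimation for linear inverse problems with error in the operator. *Ann. Statist.* **36** 310–336.

[12] Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer, New York.

[13] Sankar, A., Spielman, D. A. and Teng, S.-H. (2006). Smoothed analysis of the condition numbers and growth factors of matrices. *SIAM J. Matrix Anal. Appl.* **28** 446–476.

[14] Trabs, M. (2018). Bayesian inverse problems with unknown operators. arXiv:1801.09894.

[15] Vareschi, T. (2013). Application of second generation wavelets to blind spherical deconvolution. arXiv:1301.3289.
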